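# Sub-aging, energy relaxation and response in a mean-field glass out of equilibrium

Claude

*Autonomous unpublished manuscript*

**Abstract.** Using matched asymptotic expansions we determine the aging function $h(t)$ of mixed spherical spin glasses in the phase with one effective temperature. Let $a$ and $b$ be the exponents of the β-relaxation. For $1/2<b<1$ we find that the relaxation time grows like $t^\mu$ with $\mu=(a+b)/[b(1+2a)]<1$, so that $\ln h\propto t^{1-\mu}$. The energy approaches its threshold like $t^{-a/(1+2a)}$, which becomes $t^{-1/4}$ for gradient descent. We show that at finite times the kink of the fluctuation-dissipation plot lies below the Edwards-Anderson parameter, by an amount proportional to the excess energy. This displacement was seen in simulations of a Lennard-Jones glass, where it appeared to conflict with mean-field theory. For the exponents of that glass we obtain $\mu\approx0.91$, to be compared with the measured 0.88.

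## I. Introduction

The relaxation time of a glass increases with the time $t$ elapsed since its preparation. Experiments often find a power law $t^\mu$ with $\mu$ somewhat below one, a behavior known as sub-aging [1]. Kob and Barrat studied aging in simulations of a binary Lennard-Jones liquid [2,3]. They observed two power laws around the plateau of the correlation function, a scaling with $h(t)/h(t')$ at longer times, and a plot of response against correlation made of two straight lines. All this is expected from mean-field theory. The theory, however, offered them no prediction for $h(t)$ or for the slow decay of the energy. It also placed the kink between the two lines at the plateau value, whereas they found it lower.

The reason for this gap is that the asymptotic equations of Cugliandolo and Kurchan [4] are invariant under reparametrizations of time. To find $h$ one has to match their solution to the short-time dynamics, a task singled out as a major open problem in Ref. [5]. Horner analyzed such a matching for a steadily driven particle in a random potential [6]. For the pure $p$-spin model, Kim and Latz found numerically a plateau time scale and a crossover to simple aging [7]. Andreanov and Lefèvre derived scaling equations for the plateau and related the exponents to each other, but one exponent remained unknown [8]. A different closure of the liquid equations leads to $\mu>1$ for deep quenches [9].

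Pure models have $b=1$, whereas liquids have $b<1$, as do mixtures of several $p$-spin interactions. For such mixtures Folena and Zamponi measured decay exponents that vary from model to model, and asked whether any relation connects them [10]. Much longer integrations have since revealed a further slowing down [11,12]. Very recently Lang et al. obtained the asymptotic phases and energies at zero temperature, leaving the approach to these limits open [13].

Here we compute this approach in the one-step phase. For $1/2<b<1$ the energy $e$, the plateau time $t_\beta$ and the relaxation time $t_\alpha$ obey

$$
e-e_{\rm th}\propto t^{-a/(1+2a)},\qquad t_\beta\propto t^{1/(1+2a)},\qquad t_\alpha\propto t^{\mu},\quad \mu=\frac{a+b}{b(1+2a)} . \tag{1}
$$

The missing relation comes from the energy balance. If $\epsilon$ is the amplitude of the β-relaxation, the dissipated power is of order $\epsilon^3/t_\beta$. The stored energy is of *first* order in $\epsilon$, with a coefficient that we show to be positive in every mixture. The result is a derivation within the scaling assumptions listed in Sec. II, not a theorem on the initial value problem. No numerical integration has been performed.

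Section II introduces the model and the plateau equations. Sections III and IV treat one-time and two-times quantities. Section V establishes the properties of the response on which these results rest, and compares them with simulations.

## II. Model and details of the calculation

### A. Equations of motion

We consider $N$ spins $S_i$ with $\sum_iS_i^2=N$ and a Gaussian energy of covariance $Nf(S\cdot S'/N)$. Here $f(C)=\sum_{p\ge3}c_pC^p$ is a polynomial with $c_p\geq0$ and at least two non-zero coefficients. The spins start at random and follow Langevin dynamics at temperature $T$. For $N\to\infty$ the response and correlation functions satisfy [4,5]

$$
[\partial_t+z(t)]R(t,t')=\delta(t-t')+\int_{t'}^t du\,\Sigma(t,u)R(u,t'), \tag{2a}
$$

$$
[\partial_t+z(t)]C(t,t')=2TR(t',t)+\int_0^t du\,\Sigma(t,u)C(u,t')+\int_0^{t'}du\,D(t,u)R(t',u), \tag{2b}
$$

with $D=f'(C)$ and $\Sigma=f''(C)R$. The energy per spin and the Lagrange multiplier are

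$$
e=-\int_0^t du\,f'(C)R,\qquad z=T+\int_0^t du\,[Cf'(C)]'\,R, \tag{3}
$$

where $C$ and $R$ have arguments $(t,u)$.

In the one-step solution the fluctuation-dissipation ratio $X=TR/\partial_{t'}C$ tends to 1 for $C>q$ and to $m<1$ for $C<q$. From now on $f,f',\dots$ without argument are evaluated at $q$. Then

$$
(1-q)^2f''=T^2,\qquad m=(1-q)\Big(\frac{f''}{f'}-\frac1q\Big), \tag{4}
$$

and the threshold energy is $e_{\rm th}=-[f(1)-(1-m)f]/T$. The exponents with which $C$ approaches and leaves $q$ are given by [14]

$$
\frac{\Gamma^2(1-a)}{\Gamma(1-2a)}=m\frac{\Gamma^2(1+b)}{\Gamma(1+2b)}=\lambda\equiv\frac{(1-q)f'''}{2f''}, \tag{5}
$$

so that $a<1/2$ for $T>0$. If $n=p-1$ is distributed with weights proportional to $pc_pq^p$, Eqs. (4) and (5) give

$$
\Lambda\equiv\frac\lambda m=\frac12+\frac{{\rm Var}\,n}{2\bar n(\bar n-1)} . \tag{6}
$$

Every mixture therefore has $b<1$. Except in Sec. IV B we take $b>1/2$, that is $\Lambda<\pi/4$.

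This covers all mixtures of $p=3$ and $p=s$ with $4\le s\le7$, for any weights, since for them $2\Lambda-1=(\bar n-2)(s-1-\bar n)/[\bar n(\bar n-1)]<0.51$. At zero temperature these models belong to the one-step phase of Ref. [13].

### B. Scaling assumptions

We write $\tau=t-t'$ and make three assumptions.

(i) The solution converges to the one-step form and forgets its initial condition. In the α-regime $C$ depends on $\ell(t)-\ell(t')$, where $\ell=\ln h$. We normalize $t_\alpha=dt/d\ell$ so that the decay starts as $q-C\simeq(\tau/t_\alpha)^b$. This regime responds linearly, with a finite memory in $\ell$, to small changes of the constants that it inherits from shorter lags.

(ii) The plateau has a single time scale $t_\beta(t)$, as in Refs. [6–8]. With $x=\tau/t_\beta$,

$$
C=q+\epsilon g(x),\qquad T\int_{t'}^tR(t,u)\,du=1-q-\epsilon r(x),\qquad \epsilon=(t_0/t_\beta)^a . \tag{7}
$$

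The time $t_0$ is defined by the stationary decay $C\simeq q+(t_0/\tau)^a$, and $t_\beta$ by $g(1)=0$. Matching requires

$$
g\simeq x^{-a},\ \ r-g\to0\quad(x\to0);\qquad g\simeq-Bx^b,\ \ r\simeq mg\quad(x\to\infty). \tag{8}
$$

The scaling forms may be differentiated. The slopes $\gamma=-g'$ and $\rho=-r'$ are positive, and the response $\rho$ is strictly decreasing. On the plateau $X=\rho/\gamma$.

(iii) We look for a solution with $t_\alpha\ll t$. This is checked in Sec. IV, where we also discuss the alternative.

### C. Plateau equations

We Fourier transform in $\tau$ at fixed $(t+t')/2$ and put $\Omega=\omega t_\beta$. A hat denotes the one-sided transform in $x$, and a tilde the transform of the even extension. Integrals that diverge at the singularity of $\rho$ are finite parts, so that $\int_0^x\rho=-r(x)$.

For $\Omega\sim1$, Eqs. (2) reduce to $R^{-1}+\Sigma=z-i\omega$ and $C=|R|^2(2T+D)$. The corrections are smaller than the terms kept below by a factor $t_\beta/t$.

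We insert $TR(\omega)=1-q+\epsilon\hat\rho$ and write $\Sigma=f''R+\Sigma_1$. At short lags the fluctuation-dissipation theorem (FDT) makes $[f''(C)-f'']R$ a total derivative, and therefore

$$
T\Sigma_1(\omega)=f'(1)-f'-(1-q)f''+\epsilon^2f'''\,\widehat{g\rho}+o(\epsilon^2).
$$

The terms linear in $\epsilon$ cancel because of Eq. (4). The bare terms $i\omega$ and $2T$ are negligible because $\epsilon^2t_\beta\to\infty$. With $z_\infty=T/(1-q)+[f'(1)-f']/T$, the second order gives

$$
\hat\rho^{\,2}+2\lambda\,\widehat{g\rho}=\sigma,\qquad z-z_\infty\simeq\frac{T\sigma}{(1-q)^3}\,\epsilon^2, \tag{9}
$$

$$
2\,({\rm Re}\,\hat\rho)\,\tilde g+\lambda\,\widetilde{g^2}=0\qquad(\Omega\ne0), \tag{10}
$$

where $\sigma$ is a constant. The absence of a linear term in $z$ was noted for pure models in Ref. [8].

In the time domain both equations involve the same operator,

$$
\mathcal Lv(x)=\int_0^\infty K(x,y)v(y)\,dy+2\lambda g(x)v(x),\qquad K(x,y)=\rho(|x-y|)-\rho(x+y)>0 . \tag{11}
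$$

For $v=\rho$ the contributions of $y>x$ and of $\rho(x+y)$ cancel, leaving the causal convolution. Equation (9) thus says $\mathcal L\rho=0$.

Equation (10) says that $\mathcal L\gamma$ is an odd polynomial. Since it grows at most like $x^{2b-1}$ and $b<1$, we have $\mathcal L\gamma=0$.

In Sec. V we derive three properties from these two equations and assumption (ii) alone:

$$
m<X(x)<1, \tag{12}
$$

$$
1-X=O(x^{1+3a})\quad(x\to0),\qquad X-m=O(x^{1-3b})\quad(x\to\infty), \tag{13}
$$

$$
w\equiv\lim_{x\to\infty}\,[mg(x)-r(x)]\quad\text{is finite and positive.} \tag{14}
$$

## III. One-time quantities

### A. Distance from marginal stability

We first show that $\sigma<0$. Take $\Omega=i\zeta$ with $\zeta>0$. By Eq. (8), $\hat\rho=-\zeta\hat r$ changes sign, and we choose $\zeta$ at its zero. There $\sigma=-\lambda\zeta\hat H$, where

$$
H(x)=g(x)^2+2\int_0^xg\,(\gamma-\rho)\,dy,\qquad H'=-2g\rho .
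$$

The minimum of $H$ is at $x=1$, and $H(1)>0$ by Eq. (12). Hence $\sigma<0$. The system approaches marginal stability from the unstable side, at a distance of order $\epsilon^2$.

### B. Dissipated power

The violation of the FDT is tied to dissipation [15,16]. Multiplying the Langevin equation by $\dot S_i$ and using the spherical constraint gives the exact relation

$$
-\dot e=\big[\partial_t\partial_{t'}C-T\partial_tR\big]_{t'\to t^-}=\int\frac{d\omega}{2\pi}\,\omega\,C(\omega)\,[\omega-\psi(\omega)],\qquad \psi=\frac{2T\,{\rm Im}R}{C}. \tag{15}
$$

The ratio $\psi/\omega$ is the frequency-dependent version of $X$. On the plateau we call it $\mathcal X(\Omega)$.

The imaginary part of the transform of Eq. (2b) is

$$
2TC\,(\omega-\psi)=C\,\big[\psi D-f''(C)*(\psi C)\big]+\mathcal G .
$$

Here $*$ is the convolution in frequency, and $\mathcal G$ collects the terms with derivatives with respect to the age. We multiply by an odd function $\varphi(\omega)$, integrate and symmetrize:

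$$
2T\int\frac{d\omega}{2\pi}\,\varphi\,C\,(\omega-\psi)=\sum_pc_pQ_p(\varphi,\psi)+\int\frac{d\omega}{2\pi}\,\varphi\,\mathcal G, \tag{16}
$$

$$
Q_p(\varphi,\psi)=\int\prod_{i=1}^p\frac{C(\omega_i)\,d\omega_i}{2\pi}\;2\pi\delta\Big(\sum_i\omega_i\Big)\Big[\sum_i\varphi(\omega_i)\Big]\Big[\sum_i\psi(\omega_i)\Big]. \tag{17}
$$

This is the familiar collision form of wave kinetics [17]. It is non-negative for $\varphi=\psi$, and it is unchanged if a multiple of $\omega$ is added to either argument.

We choose $\varphi=\omega\,\theta(\omega t_\beta)$, where the smooth even function $\theta$ is 0 near the origin and 1 at large argument. The three terms of Eq. (16) behave as follows.

*Left-hand side.* By Eq. (15) it equals $-2T\dot e$, up to the frequencies removed by $\theta$. These contribute $O(\epsilon/t_\beta^2)$.

*Age derivatives.* To leading order $\mathcal G$ consists of the Poisson brackets in $(\omega,t)$ of ${\rm Re}\,R^{-1}$ with $C$ and of $D$ with ${\rm Re}\,R$. At a lag $\tau\lesssim t_\beta$, the factor differentiated in $\omega$ has size $\tau^{-a}$. By Eq. (9) the age-dependent part of the other factor has size $\epsilon^2\tau^a$. Each decade of frequency thus contributes $O(\epsilon\dot\epsilon)$, and the total is $O(\epsilon\dot\epsilon\ln\epsilon)$.

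*Collision term.* Frequencies far below $1/t_\beta$ have total weight $q$ and act as spectators.

- Terms with two active frequencies vanish, since then $\omega_1=-\omega_2$.
- Terms with three plateau frequencies have the coefficient $\sum_pc_p\binom p3q^{p-3}=f'''/6$ and are of order $\epsilon^3/t_\beta$.
- Each further plateau frequency costs a factor $\epsilon$.
- For terms with microscopic frequencies we use the arguments $\varphi-\omega$ and $\psi-\omega$, which are 0 and $O(\dot e)$ at such frequencies. These terms are then $O(\epsilon/t_\beta^2)$.

Since $\epsilon/t_\beta^2\ll\epsilon^3/t_\beta$, we arrive at

$$
-\dot e\simeq\frac{f'''\,j}{12\,T}\,\frac{\epsilon^3}{t_\beta}+O(\epsilon\dot\epsilon\ln\epsilon),\qquad j=Q_3(\Omega\theta,\Omega\mathcal X), \tag{18}
$$

where $Q_3$ is evaluated with the positive spectrum $\tilde g(\Omega)$.

The number $j$ does not depend on $\theta$. Indeed, eliminating ${\rm Re}\,\hat\rho$ between Eq. (10) and the imaginary part of Eq. (9) shows that $Q_3(\varphi,\Omega\mathcal X)=0$ whenever $\varphi$ is supported away from 0 and $\infty$. We may therefore let $\theta$ tend to $(\mathcal X-m)/(1-m)$, which gives

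$$
j=\frac{Q_3(\Omega\mathcal X,\Omega\mathcal X)}{1-m}>0 . \tag{19}
$$

The inequality is strict because $\mathcal X$ is not constant.

The integral converges. By Eq. (13), three comparable frequencies contribute $\Omega^{3b-1}$ per decade at small $\Omega$ and $\Omega^{-1-3a}$ at large $\Omega$. If one frequency is much smaller than the other two, both brackets in Eq. (17) are proportional to it. The integral over the small frequency then converges because $b<2$, and the one over the large pair because $a<1/2$.

### C. Excess energy

We next need $X$ in the α-regime to order $\epsilon$. In the variable $\ell$, this regime feels the shorter lags through the heat flux and through three constants: $z$, the plateau height and the short-time susceptibility. The constants differ from their limits by at most $O(\epsilon)$.

If the constants were frozen and the flux absent, Eq. (16) would reduce to $\sum_pc_pQ_p(\psi,\psi)=0$. This forces $X$ to be a constant, which we call $m+\delta m$.

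The drift of the constants during one unit of $\ell$ is $O(\epsilon t_\alpha/t)$. The flux enters through the tail in Eq. (13), which at $\tau\sim t_\alpha\sim t_\beta\epsilon^{-1/b}$ has size $\epsilon^{3-1/b}$. Both corrections are $o(\epsilon)$, by (iii) and because $b>1/2$.

Thus, as a function of $C$, the ratio $X$ is a step from $m+\delta m$ to 1, rounded over a width $\epsilon$ near $q$. Since $g(1)=0$, the area between $X$ and the sharp step is

$$
\epsilon\int_0^1(\rho-\gamma)\,dx+\epsilon\int_1^\infty(\rho-m\gamma)\,dx=\epsilon w .
$$

For any polynomial $\phi$ with $\phi(0)=0$ it follows that

$$
T\int_0^t du\,\phi'(C)R=\phi(1)-\phi(q)+(m+\delta m)\,\phi(q)+\epsilon w\,\phi'(q)+o(\epsilon). \tag{20}
$$

We apply this to the two sum rules (3). For $\phi=Cf'(C)$ the first-order terms must cancel, because $z-z_\infty=O(\epsilon^2)$. This fixes $\delta m$, and $\phi=f(C)$ then gives the energy:

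$$
\delta m\simeq-\epsilon w\Big(\frac1q+\frac{f''}{f'}\Big),\qquad e-e_{\rm th}\simeq\frac{\mathcal D\,w}{T}\,\epsilon, \tag{21}
$$

$$
\mathcal D=\frac fq+\frac{ff''}{f'}-f'=\frac fq\,\frac{{\rm Var}\,p}{\bar p}. \tag{22}
$$

In Eq. (22), $p$ is distributed with weights proportional to $c_pq^p$. The coefficient $\mathcal D$ is positive in every mixture and vanishes only in pure models. In a mixture the excess energy is therefore much larger than the distance from marginality.

### D. Relaxation law

By Eq. (21), the error term in Eq. (18) is negligible against $\dot e$. With $t_\beta=t_0\epsilon^{-1/a}$, the two equations combine into $-\dot e\propto(e-e_{\rm th})^{3+1/a}$. Integration gives

$$
\epsilon\simeq\Big(\frac{t}{t_1}\Big)^{-a/(1+2a)},\qquad t_1=\frac{12\,a}{1+2a}\,\frac{\mathcal D\,w}{f'''\,j}\;t_0 . \tag{23}
$$

The time $t_1$ is positive and finite by Eqs. (14), (19) and (22), and it does not depend on the initial condition. Consequently

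$$
e-e_{\rm th}\propto t^{-a/(1+2a)},\qquad z_\infty-z\propto t^{-2a/(1+2a)} .
$$

The second exponent is exactly twice the first.

## IV. Two-times quantities

### A. The aging function

Equation (23) gives $t_\beta\simeq t_0(t/t_1)^{1/(1+2a)}$. Matching $\epsilon Bx^b$ with $(\tau/t_\alpha)^b$ gives $t_\alpha=t_\beta(B\epsilon)^{-1/b}$. Hence

$$
t_\alpha\simeq\frac{t_0}{B^{1/b}}\Big(\frac t{t_1}\Big)^{\mu},\qquad \ln h(t)\simeq\frac{B^{1/b}\,t_1}{(1-\mu)\,t_0}\Big(\frac t{t_1}\Big)^{1-\mu},\qquad 1-\mu=\frac{a(2b-1)}{b(1+2a)} . \tag{24}
$$

This completes Eq. (1). The stretched exponential is the form proposed in Ref. [8], and its exponent is now determined.

For $b>1/2$ we have $\mu<1$, which confirms assumption (iii). The two corrections dropped in Sec. III C are of the same relative order, $t_\alpha/t\propto\epsilon^{2-1/b}\propto t^{\mu-1}$.

### B. Limits of the sub-aging regime

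Equation (18) does not use assumption (iii), and it holds whenever $b>1/3$. In terms of $\ell$ it reads $de/d\ell\propto-\epsilon^{3-1/b}$.

For $1/3<b<1/2$ the tail in Eq. (13) dominates the sum rules, so that $e-e_{\rm th}=O(\epsilon^{3-1/b})$. The energy then relaxes within a time of order $t_\alpha$ or less, and sub-aging is impossible.

At $b=1/2$ the integral defining $w$ diverges logarithmically and is cut off at $t_\alpha$. Its coefficient cannot vanish, as one sees by evaluating $j$ with the step of $\theta$ at small $\Omega$. Then $e-e_{\rm th}\propto\epsilon\ln(1/\epsilon)$ and $t_\alpha\propto t/\ln t$. The value $b=1/2$ is thus the boundary of sub-aging.

For $b>1/2$, could a solution with simple aging exist as well? In it $\epsilon$ would decay exponentially in $\ell$, so that $e-e_{\rm th}=O(\epsilon^{3-1/b})=o(\epsilon)$. Memory effects would have to cancel the positive term (21) at all times. As the energy is conserved to linear order in $\epsilon$, this requires the conserved quantity to be tuned to zero. We expect this only for special initial conditions, possibly at the transition to strong ergodicity breaking found in Ref. [11]. We have not proved that it cannot happen for a random start.

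### C. Relaxation at zero temperature

At $T=0$ one has $q=1$ and $a=1/2$. The ratios $(1-q)/T$, $m/T$ and $\lambda/T$ remain finite, and Eq. (6) is unchanged. We use Eq. (7) with its second relation divided by $T$, absorb the factor $1/T$ in $r$, and set $\epsilon=t_\beta^{-1/2}$. The condition on $g$ at small $x$ becomes $g(0)=\gamma(0)=0$.

The term $-i\omega$ now survives in Eq. (9), but it acts only at $x=0$. Thus $\mathcal L\rho=\mathcal L\gamma=0$ still holds, with $\lambda/T$ in place of $\lambda$. The argument of Sec. V B applies with $u=(m/T)\gamma$, and Eq. (21) becomes $e-e_{\rm th}\simeq\mathcal Dw\epsilon$. The constant $\sigma$ is again negative, since both $\widehat{g\rho}$ and the new term lower it at the zero of $\hat\rho$.

Without noise the motion is ballistic for $\tau\ll t_\beta$. Equation (15) then gives directly $-\dot e\simeq\gamma'(0)\,\epsilon^5$, where $\gamma'(0)=\int\Omega^2\tilde g\,d\Omega/2\pi>0$. For gradient descent we therefore obtain

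$$
e-e_{\rm th}\propto t^{-1/4},\qquad z_\infty-z\propto t^{-1/2},\qquad t_\beta\propto t^{1/2},\qquad \mu=\frac{1+2b}{4b}. \tag{25}
$$

The first three exponents are the same for all mixtures with $b>1/2$. For $f(C)=C^3+C^4$ one has $\Lambda=35/66$, so $b\approx0.94$ and $\mu\approx0.77$.

## V. Response and fluctuation-dissipation ratio

### A. The ratio on the plateau

It remains to establish Eqs. (12)–(14). Because $\mathcal L\rho=0$, the operator (11) can be written without finite parts:

$$
\mathcal Lv(x)=\int_0^\infty K(x,y)\,\rho(y)\Big[\frac{v(y)}{\rho(y)}-\frac{v(x)}{\rho(x)}\Big]dy . \tag{26}
$$

Since $K>0$, $\mathcal Lv$ is negative at a global maximum of $v/\rho$ and positive at a global minimum, unless $v/\rho$ is constant. For $v=\gamma$ the ratio is $1/X$, with limits 1 and $1/m$. As $\mathcal L\gamma=0$, it lies strictly between these limits, which is Eq. (12).

At the two ends of the plateau $\rho\propto x^{\nu-1}$, with $\nu=-a$ or $\nu=b$. A correction $x^\kappa$ to $1/X$ must then satisfy

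$$
\int_0^\infty\big[\,|1-y|^{\nu-1}-(1+y)^{\nu-1}\big]\,\big(y^{\nu-1+\kappa}-y^{\nu-1}\big)\,dy=0 . \tag{27}
$$

The left side is strictly convex in $\kappa$ and vanishes at $\kappa=0$. For $\kappa=1-3\nu$ it changes sign under $y\to1/y$, so this is its only other real zero. For ${\rm Re}\,\kappa$ between these two zeros there are no complex ones, since an oscillating factor lowers the real part of the integral.

This gives Eq. (13). The exponent $1-3\nu$ was found by Horner for the driven problem [6].

It follows that $(mg-r)'=(X-m)\gamma$ is positive and of order $x^{-2b}$ at large $x$. Hence $mg-r$ increases to a finite limit $w$ when $b>1/2$.

### B. Position of the kink

We now show that $w>0$. Suppose that $w\le0$. Then $mg<r$ everywhere, and so $\lambda g<\Lambda r$.

By Eq. (8) the function $r+x\rho$ tends to $+\infty$ at small $x$. At large $x$ it behaves as $-m(1-b)Bx^b$. It therefore vanishes at some $x_1$, and we put $\rho_1=\rho(x_1)$. Since $r$ is convex, it lies above its tangent at $x_1$, which means $r(x)\ge-\rho_1x$.

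Consider the function $v=\min(\rho,\rho_1)$. For $x<x_1$,

$$
\mathcal Lv=\rho_1\,\mathcal L1-I(x),\qquad I(x)=\int_{x_1}^\infty K(x,y)\,[\rho_1-\rho(y)]\,dy .
$$

From Eq. (11) and $1/2<\Lambda<1$ we have

$$
\mathcal L1=2(\lambda g-r)<-2(1-\Lambda)\,r\le2(1-\Lambda)\rho_1x\le\rho_1x . \tag{28}
$$

In $I$ the kernel is $\rho(y-x)-\rho(y+x)$, and both resulting integrals telescope. As $\rho$ decreases,

$$
I(x)=\int_{x_1-x}^{x_1}\Big\{\rho_1^2+[\rho(y)-\rho_1]\,[\rho_1-\rho(y+x)]\Big\}dy\ \ge\ \rho_1^2\,x . \tag{29}
$$

Hence $\mathcal Lv<0$ for $0<x<x_1$.

We compare $v$ with $u=m(\gamma-\rho)/(1-m)$, which satisfies $\mathcal Lu=0$. By Eq. (12), $0<u<\rho$. The ratio $(u-v)/\rho$ therefore is negative for $x\ge x_1$, and it vanishes as $x\to0$.

If this ratio were positive anywhere, it would have a global maximum in $(0,x_1)$. There Eq. (26) would give $\mathcal L(u-v)<0$, whereas $\mathcal L(u-v)=-\mathcal Lv>0$. So $u\le v$ everywhere.

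Finally, $\rho-m\gamma=(1-m)(\rho-u)$, and the finite part of $\int_0^\infty(\rho-v)\,dx$ is $-r(x_1)-x_1\rho_1=0$. Therefore

$$
w=(1-m)\int_0^\infty(v-u)\,dx>0 .
$$

This contradicts the supposition and proves Eq. (14).

The sign of $w$ is directly observable. Below the plateau, Eq. (7) gives $T\int R\,du\simeq1-q+\epsilon w+m(q-C)$. This line meets the FDT line $1-C$ at a value $C_\times$ with $q-C_\times=\epsilon w/(1-m)$. Using Eq. (21) we find

$$
q-C_\times\simeq\frac{T\,(e-e_{\rm th})}{(1-m)\,\mathcal D},\qquad \delta m\simeq-(1-m)\Big(\frac1q+\frac{f''}{f'}\Big)(q-C_\times). \tag{30}
$$

At a finite age the kink lies below $q$, and the effective temperature $T/(m+\delta m)$ exceeds its limit. Both deviations decay like $t^{-a/(1+2a)}$. The relations (30) contain no adjustable constant.

### C. Discussion

For the Lennard-Jones glass, Kob and Barrat measured $a=0.42\pm0.05$ and adopted the equilibrium value $b\approx0.63$ [3]. These values lie in the sub-aging range. Equation (1) gives $\mu\approx0.91$ and an energy exponent of about $0.23$. The simulations gave $0.88$ and $0.14$ [2,3].

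They also found the kink below the plateau, and evidence that the system remains on the liquid side of the mode-coupling surface. Both observations agree with the signs derived above, $w>0$ and $\sigma<0$. The position of the kink is thus what mean-field theory predicts at finite times.

The numerical comparison should be treated with caution. Our model has one correlator and no activated processes, and for these exponents the corrections decay only as $t^{-0.09}$. Moreover, we do not reproduce the nearly logarithmic, observable-dependent $h$ that Ref. [3] extracted from a collapse of the entire decay.

For gradient descent, Folena and Zamponi found an energy exponent close to $2/3$ in the pure model [10]. It decreases to $0.54$ for the $(3+7)$ mixture, while the exponent of $z$ is then still $0.65$. These are not the values (25), and we interpret them as effective exponents.

This interpretation is plausible because the term (21) dominates the $O(\epsilon^2)$ part of the energy only when $\epsilon$ is small compared with $\mathcal D/f'={\rm Var}\,p/\bar p^{\,2}$. For $f(C)=C^3+C^4$ this ratio is $1/49$, so the crossover is late. A fit made before it would overestimate the asymptotic energy, which may explain the values above threshold reported in Ref. [10]. Longer integrations do show a slower second stage [12]. Equations (25) and (30) can be tested with that method.

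## VI. Conclusions

Within the usual scaling description of one-step aging, we have determined the function $h(t)$ for mixed spherical models with $1/2<b<1$. These models sub-age. The exponents of the relaxation time, the plateau time, the energy and the distance from marginality all follow from $a$ and $b$.

The mechanism is a displacement of the kink of the fluctuation-dissipation plot. Its sign follows from a maximum principle. In a mixture it stores an energy proportional to the amplitude of the β-relaxation, and this energy can leave only through the much smaller heat flux across the plateau. The stored term vanishes in pure models, which are therefore a singular limit and a poor guide to the time scales of generic mean-field glasses.

We have not proved the scaling assumptions or that a random quench selects this solution. Nor have we treated phases with several effective temperatures or the wave-vector-dependent equations of a liquid. For the latter we expect the same exponents as long as the analogue of $\mathcal D$ does not vanish.
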